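\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Ricci-flat and Einstein connections with totally skew-symmetric torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Einstein equation for metric connections with totally skew-symmetric torsion on closed manifolds of dimension $n\geq 12$. Every such manifold carries a solution with negative Einstein constant. Every metric with $0<\Ric<\frac13\Scal\cdot g$ is a $C^1$-limit of metrics admitting a Ricci-flat connection, and both bounds are optimal.
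\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\noindent
Friedrich's study of $\Spin(9)$-structures \cite{Fr1} is motivated by the equations of type II string theory with constant dilaton,
\[
\Ric^\nabla=0,\qquad \delta^g T=0,\qquad \nabla\Psi=0,\qquad T\cdot\Psi=0 .
\]
Here $\nabla=\nabla^g+\frac12T$ is the metric connection whose torsion is the $3$-form $T$, and $\Psi$ is a nontrivial spinor field. On a closed manifold the four equations together force $T=0$ (see \cite{Agri}), so the field equations and the spinorial equations have been studied separately. The latter lead to special geometric structures (see \cite{FI,Fr1}). The former lead to the question which manifolds carry a Ricci-flat, or more generally an Einstein, connection with totally skew-symmetric torsion.

The flat connections of this kind were classified by Cartan and Schouten \cite{CS}. Agricola and Ferreira \cite{AF} developed the Einstein condition systematically. They obtained Ricci-flat examples from Sasakian geometry and pointed out the lack of a comparable construction in even dimensions. Further examples come from cocalibrated $\mathrm{G}_2$-structures \cite{Fr2} and from homogeneous spaces \cite{Chr,CGW,PR}. All these constructions need a large symmetry group or a special geometric structure.

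The aim of this paper is to prove a general existence theorem. For a metric $g$ on a closed manifold $M^n$, let $r_{\min}$ and $r_{\max}$ be the extreme eigenvalues of $\Ric^g$ and put
\[
\lambda_0(g):=\min_{M^n}\ \min\Big\{r_{\min},\ \frac{\Scal^g-3\,r_{\max}}{n-3}\Big\}.
\]
Suppose that $n\geq12$. We show in Theorem \ref{main} that \emph{a metric $g_0$ is a $C^1$-limit of smooth metrics $g$ admitting a smooth solution $T$ of}
\[
\Ric^\nabla=\lambda\cdot g,\qquad \delta^gT=0
\]
\emph{if $\lambda<\lambda_0(g_0)$, and only if $\lambda\leq\lambda_0(g_0)$.} Thus every closed manifold of dimension at least twelve carries an Einstein connection. Ricci-flat connections exist in these dimensions on all closed Einstein manifolds of positive scalar curvature and on all compact Riemannian homogeneous spaces with finite fundamental group.

The proof follows the plan of Nash's embedding theorems \cite{Na1,Na2}: rapid oscillations produce an approximate solution, which is then corrected. We borrow the use of paths with prescribed mean value from Gromov's convex integration \cite{Gro}, and the use of plane waves and a defect tensor from De Lellis and Sz\'ekelyhidi \cite{DS}. An elliptic correction without loss of derivatives was introduced for isometric embeddings by G\"unther \cite{Gue}. The difficulty specific to our problem is the contracted Bianchi identity, which allows only certain oscillations of the Ricci tensor. Section 2 contains the algebra needed to deal with it. Approximate solutions are constructed in Sections 3 and 4, and exact ones in Section 5.

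\section{The Ricci tensor and regular 3-forms}\noindent
We identify vectors with covectors and symmetric tensors with endomorphisms. Wedge products of orthonormal vectors have length one. For $3$-forms $S,T$ we put
\[
q(S,T)(X,Y):=\tfrac14\big(\langle X\hk S,Y\hk T\rangle+\langle Y\hk S,X\hk T\rangle\big),\qquad q(T):=q(T,T).
\]
Then $\tr q(S,T)=\frac32\langle S,T\rangle$, and the Ricci tensor of $\nabla$ is (see \cite{FI})
\[
\Ric^\nabla=\Ric^g-q(T)-\tfrac12\,\delta^gT .
\]
From now on $M^n$ is closed, $n\geq12$, and $\lambda\in\R$ is fixed. A smooth pair $(g,T)$ is \emph{admissible} if $\delta^gT=0$. We write $R(g):=\Ric^g-\lambda g$ and define the \emph{state} and the \emph{defect} of the pair by
\[
w(g,T):=\big(R(g),T\big)\in S^2\oplus\Lambda^3,\qquad \cD(g,T):=R(g)-q(T).
\]
We are looking for admissible pairs with vanishing defect. Consider the convex cone
\[
\cC:=\big\{A\in S^2:\ 0\leq A\leq\tfrac13(\tr A)\,g\big\}.
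\]
The tensor $R(g)$ lies everywhere in $\cC$ if and only if $\lambda\leq\lambda_0(g)$, and everywhere in its interior if and only if $\lambda<\lambda_0(g)$. A $3$-form $T$ is called \emph{regular} if $X\hk T$ has rank at least four for every vector $X\neq0$. This is an open condition. A form $T=Y\wedge\alpha$ is never regular, since $X\hk T$ is decomposable for $X\perp Y$.

The first lemma is essentially Coleman's description of fermionic density matrices \cite{Col}.

\begin{lem}\label{pauli}
The tensor $q(T)$ belongs to $\cC$, and to its interior if $T$ is regular. Any $A\in\cC$ is a convex combination of tensors $q(B_i)$ such that $\tr q(B_i)=\tr A$ and $X\hk B_i=0$ for all $X\in\ker A$.
\end{lem}
\begin{proof}
For a unit vector $X$ we have $0\leq|X\hk T|\leq|T|$. Equality means that $X\hk T=0$ or $T=X\wedge(X\hk T)$. For the second claim, diagonalize $A\neq0$. The vertices of the polytope $\{0\leq a_i\leq\frac13\tr A,\ \sum a_i=\tr A\}$ have three equal nonzero entries. They are the tensors $q(B)$ for suitable multiples $B$ of $e_i\wedge e_j\wedge e_k$. A vertex occurring in $A$ with positive weight vanishes on $\ker A$.
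\end{proof}

\noindent
For $\xi\neq0$ we introduce the \emph{wave space}
\[
\cV_\xi:=\big\{(\rho,B)\in S^2\oplus\Lambda^3:\ \rho\,\xi=\tfrac12(\tr\rho)\,\xi,\quad \xi\hk B=0\big\}.
\]
It depends only on the direction of $\xi$. If $|\xi|=1$, we put $H:=\xi^\perp$ and split $T=\xi\wedge\alpha+\beta$ with $\alpha\in\Lambda^2(H)$, $\beta\in\Lambda^3(H)$. Let
\[
W(T,\xi):=\big(H\wedge\alpha+\R\beta\big)^\perp\subset\Lambda^3(H).
\]
We use the same notation for nonzero multiples of $\xi$.

\begin{lem}\label{ell}
Let $T$ be regular. Then $W(T,\xi)$ has codimension $n$ in $\Lambda^3(H)$, and the map
\[
\cV_\xi\longrightarrow S^2,\qquad(\rho,B)\longmapsto\rho-2q(T,B)
\]
is surjective. Its kernel consists of the pairs $(2q(T,B),B)$ with $B\in W(T,\xi)$.
\end{lem}
\begin{proof}
Let $B\in\Lambda^3(H)$ and $\rho=q(T,B)$. The vector $\rho\xi-\frac12(\tr\rho)\xi$ has scalar product $\frac14\langle Y\wedge\alpha,B\rangle$ with $Y\in H$, and $-\frac34\langle\beta,B\rangle$ with $\xi$. All claims follow if these $n$ linear functions of $B$ are independent. Now $Y\wedge\alpha=0$ implies $Y=0$, because $\alpha$ has rank at least four. Moreover, $\beta=Y\wedge\alpha$ would give $T=(\xi+Y)\wedge\alpha$.
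\end{proof}

\noindent
We call $D\in S^2$ \emph{almost isotropic} if $d\cdot g<D<(1+\kappa)\,d\cdot g$ for some number $d>0$. The constant $\kappa=\kappa(n)>0$ is fixed by the next lemma.

\begin{lem}\label{cone}
The following holds for small $\kappa$. Let $T$ be regular, let $D$ be almost isotropic and let $X_1,X_2$ be $D$-orthonormal. Then
\[
D_{12}:=\tfrac12\big(D-DX_1\otimes DX_1+DX_2\otimes DX_2\big)
\]
lies in the interior, relative to $S^2(X_1^\perp)$, of the convex cone generated by $q(W(T,X_1))$. Moreover, $D$ lies in the interior of the convex cone generated by all sets $q(W(T,\xi))$, $\xi\neq0$.
\end{lem}
\begin{proof}
Let $\xi=X_1/|X_1|$, and suppose that $A\in S^2(H)$ satisfies $\langle A,q(B)\rangle\geq0$ for all $B\in W(T,\xi)$. Denote its eigenvalues by $a_1\leq\dots\leq a_{n-1}$ and its eigenvectors by $e_i$. Put $v_1=e_1$ and choose a unit vector $v_2\in\mathrm{Lin}\{e_2,e_3\}$ with $\alpha(v_1,v_2)=0$. There is a unit vector $v_3\in\mathrm{Lin}\{e_1,\dots,e_6\}$ satisfying the five linear conditions
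\[
v_3\perp v_1,v_2,\qquad\alpha(v_1,v_3)=\alpha(v_2,v_3)=\beta(v_1,v_2,v_3)=0 .
\]
Then $v_1\wedge v_2\wedge v_3\in W(T,\xi)$, and therefore $a_1+a_3+a_6\geq0$. In particular, $a_6\geq0$ and $a_1\geq-2a_6$. For any unit vector $Y\in H$ we obtain
\begin{align*}
\langle A,g|_H+Y\otimes Y\rangle&\geq(a_1+a_3+a_6)+(a_1+a_4+a_7)+(a_2+a_5+a_8)+\sum_{i\geq9}a_i\\
&\geq2a_6+a_{n-1}\ \geq\ \max_i|a_i| .
\end{align*}
By duality, every element of $S^2(H)$ whose distance from $g|_H+Y\otimes Y$ in the trace norm is less than one lies in the interior of the cone. If $\kappa$ is small, this applies to $2D_{12}/d$, where $Y$ is the normalized projection of $X_2$ to $H$.

For the last claim take three $D$-orthonormal vectors. Then $2D=D_{12}+D_{21}+D_{13}+D_{31}$, and the three spaces $S^2(X_i^\perp)$ span $S^2$.
\end{proof}

\begin{lem}\label{codim}
The non-regular forms have codimension greater than $n$ in $\Lambda^3$. If $T$ is regular, the set of all $B\in W(T,\xi)$ such that $T+B$ is not regular has codimension at least $n+6$ in $W(T,\xi)$.
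\end{lem}
\begin{proof}
All sets involved are semialgebraic. The decomposable forms have codimension $\binom{m-2}{2}$ in $\Lambda^2(\R^m)$. Hence the first codimension is at least $\binom{n-3}{2}-(n-1)>n$.

Suppose that $\omega:=X\hk(T+B)$ is decomposable for some $X\neq0$. Since $\xi\hk(T+B)=\alpha$, we may assume that $X=c\,\xi+Z$ with a unit vector $Z\in H$. Put $H':=H\cap Z^\perp$ and $U:=Z\hk\alpha\in H'$. The cokernel of the map
\[
W(T,\xi)\longrightarrow\Lambda^2(H'),\qquad B\longmapsto Z\hk B
\]
is isomorphic to $(Z\wedge\Lambda^2(H'))\cap(H\wedge\alpha+\R\beta)$. Its dimension is at most $1+\dim\{Y\in H: Z\wedge Y\wedge\alpha=0\}$. Since $\alpha|_{H'}\neq0$, this number is at most $4$. If $U=0$, then $\alpha|_{H'}$ has rank at least four and the number equals $2$.

First let $U\neq0$. We have $\xi\hk\omega=-U$, so $\omega\wedge\omega=0$ gives $U\wedge\omega=0$. Thus $\omega$ vanishes on the $(n-3)$-dimensional space $H'\cap U^\perp$. As $X$ depends on $n-1$ parameters, this case contributes a set of codimension at least $\binom{n-3}{2}-4-(n-1)$.

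If $U=0$, then $Z$ lies in the kernel of $\alpha$ in $H$, and $X$ depends on at most $n-5$ parameters. Since $\omega|_{H'}$ is decomposable, the codimension is at least $\binom{n-4}{2}-2-(n-5)$. Both numbers are at least $n+6$ for $n\geq12$.
\end{proof}

\begin{NB}\label{gp}
We use these estimates through the following general position argument. Let $\mathcal Z\subset\R^p\times\R^m$ be a semialgebraic set whose fibres over $\R^p$ have codimension at least $c$. Let $f:P\to\R^p$ be a smooth map with $\dim P<c$. Then almost no $v\in\R^m$ lies in a fibre over $f(P)$. Indeed, a $C^1$ cell decomposition of $\mathcal Z$ shows that the union of these fibres has Hausdorff dimension at most $\dim P+m-c<m$.
\end{NB}

\section{Oscillating deformations}\noindent
A metric identifies $3$-forms with $3$-vector densities. The equation $\delta^gT=0$ says that this density has zero divergence, a condition which does not involve the metric. Let $(g,T)$ be admissible and let $u=(h,\gamma)$ be a section of $S^2\oplus\Lambda^3$ with $g+h>0$. We define a new admissible pair
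\[
(g,T)_u:=(g+h,T'),
\]
where $T'$ has the same density with respect to $g+h$ as $T+\delta^gd\gamma$ has with respect to $g$. The linearization of $u\mapsto w((g,T)_u)$ is an operator of second order. Its principal part, with frozen coefficients, maps $u\cos\langle k,y\rangle$ to $\sigma(k)u\,\cos\langle k,y\rangle$, where
\[
\sigma(k)(h,\gamma)=\Big(\tfrac12\big(|k|^2h+(\tr h)\,k\otimes k-k\otimes hk-hk\otimes k\big),\ \ k\hk(k\wedge\gamma)\Big).
\]
For $k\neq0$ the image of $\sigma(k)$ lies in $\cV_k$. It equals $\cV_k$, since $\sigma(k)$ is injective on the space $S^2(k^\perp)\oplus\Lambda^3(k^\perp)$ of the same dimension.

When we say that there is a \emph{nearby pair} $(g',T')$ with some property, we mean that there are admissible pairs with this property for which $g'$ is arbitrarily $C^1$-close to the given metric. The form $T'$ need not be close to $T$.

\begin{lem}\label{osc}
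Let $(g,T)$ be admissible and let $F$ be a continuous section of $S^2\oplus\Lambda^3$ over $M^n\times[0,1]$ with $\int_0^1F(x,t)\,dt=0$. Suppose that for each $x$ there is a vector $\xi\neq0$ such that $\mathrm{dist}(F(x,t),\cV_\xi)<\varepsilon$ for all $t$. Then there are a nearby pair $(g',T')$ and a continuous function $t:M^n\to[0,1]$ with
\[
\big|w(g',T')-w(g,T)-F(x,t(x))\big|\leq3(n+1)\,\varepsilon .
\]
\end{lem}
\begin{proof}
We begin with a single oscillation. Let $\varphi$ be a function without critical points on an open set $U$. Let $f(x,\theta)\in\cV_{d\varphi(x)}$ be smooth, compactly supported in $U$, and $2\pi$-periodic in $\theta$ with mean value zero. Choose a smooth periodic $u(x,\theta)$, compactly supported in $U$, with $-\sigma(d\varphi)\,\partial_\theta^2u=f$. The deformation by $N^{-2}u(x,N\varphi(x))$ changes nothing outside $U$. It changes the metric by $O(1/N)$ in $C^1$, and the state by $f(x,N\varphi(x))+O(1/N)$.

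Now cover $M^n$ by open sets $U_1,\dots,U_m$, each point lying in at most $n+1$ of them. We can do this in such a way that there are smooth functions $\varphi_j$ on $M^n$ with $d\varphi_j\neq0$ and $\mathrm{dist}(F,\cV_{d\varphi_j})<\varepsilon$ on $U_j$. Let $\chi_j$ be a subordinate partition of unity. For $\theta$ in the $m$-dimensional torus, equipped with its probability measure, put
\[
y(x,\theta):=\sum_j\chi_j(x)\cos\theta_j,\qquad t(x,\theta):=\mathrm{vol}\{\theta':\ y(x,\theta')\leq y(x,\theta)\}.
\]
The distribution of $y(x,\cdot)$ has no atoms. Hence $t$ is continuous, and $t(x,\cdot)$ is uniformly distributed in $[0,1]$. It does not depend on $\theta_j$ if $\chi_j(x)=0$.

Let $F_j(x,\theta_1,\dots,\theta_j)$ be the mean value of $F(x,t(x,\theta))$ over the remaining angles, so that $F_0=0$. The difference $F_j-F_{j-1}$ is compactly supported in $U_j$, has mean value zero in $\theta_j$, and its distance from $\cV_{d\varphi_j}$ is less than $2\varepsilon$. Suppose that $N_1,\dots,N_{j-1}$ have been chosen, and substitute $\theta_i=N_i\varphi_i(x)$ for $i<j$. We project $F_j-F_{j-1}$ to the wave space of the current metric, smooth it, and perform a single oscillation with a large frequency $N_j$. The error of this step is less than $3\varepsilon$ in $U_j$ and zero elsewhere. After $m$ steps the lemma follows.
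\end{proof}

\noindent
The vector $\xi$ in Lemma \ref{osc} need not depend continuously on $x$. This will allow us to oscillate in the direction of eigenvectors of the Ricci tensor.

\begin{lem}\label{star}
Let $(g,T)$ be admissible and let $\cG\subset S^2\oplus\Lambda^3$ be the bundle associated with an $\mathrm{O}(n)$-invariant set. Let $s$ be a continuous section of $\cG$ and let $\Xi$ be a closed subset of the unit sphere bundle with nonempty fibres. Suppose that for each $x$ there are finitely many paths $c_i:[0,1]\to\cG_x$ starting at $s(x)$ such that
\begin{enumerate}
\item $c_i(t)-s(x)\in\cV_\xi$ for all $t$ and all $\xi\in\Xi_x$;
\item some convex combination $\sum m_ic_i(1)$ has distance less than $\varepsilon$ from $w(g,T)(x)$.
\end{enumerate}
Then there is a nearby pair whose state has distance at most $C(n)\,\varepsilon$ from $\cG$.
\end{lem}
\begin{proof}
Using a local orthonormal frame, move the paths to the points $x'$ near $x$ and translate them so that they start at $s(x')$. On a small neighbourhood they stay within distance $\varepsilon$ of $\cG$, and (2) remains true. Since $\Xi$ is closed, (1) holds there up to an error less than $\varepsilon$.

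Choose a finite cover by such neighbourhoods, with paths $c_{ji}$ and weights $m_{ji}$. Let $\chi_j$ be a subordinate partition of unity, and let $\tilde\chi_j$ be subordinate cut-off functions equal to one on the support of $\chi_j$. The paths $t\mapsto c_{ji}(\tilde\chi_jt)$ extend to all of $M^n$ as constant paths at $s$. We run through them one after the other, out and back. We spend a small total time $\varepsilon'$ in motion and rest at the end point of the path $(j,i)$ for the time $(1-\varepsilon')\chi_jm_{ji}$. This defines a continuous family $c(x,t)$ whose mean value $\bar c(x)$ is within $2\varepsilon$ of $w(g,T)(x)$. The section $F=c-\bar c$ is within $2\varepsilon$ of $\cV_\xi$ for $\xi\in\Xi_x$, and Lemma \ref{osc} applies.
\end{proof}

\section{Approximate solutions}\noindent
We first absorb the anisotropic part of $R(g_0)$ into the torsion.

\begin{lem}\label{iso}
If $\lambda<\lambda_0(g_0)$, there is a nearby pair $(g,T)$ such that $T$ is regular and $\cD(g,T)$ is almost isotropic at every point.
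\end{lem}
\begin{proof}
Choose $\eta>0$ with $A_0:=R(g_0)-\eta g_0\in\cC$. We start from the pair $(g_0,0)$ and apply Lemma \ref{star} twice. In each step $g$ denotes the current metric. All paths will lie in a bounded set independent of $\varepsilon$, and we tacitly intersect the sets $\cG_1,\cG_2$ with a fixed large ball.

In the first step we take
\[
\cG_1:=\{(A+d\cdot g,\,0):\ A\in\cC,\ \det A=0,\ d\geq\eta\}.
\]
Let $\mu$ be the largest eigenvalue of $A_0$, let $E$ be its eigenspace and let $\Xi$ consist of the unit vectors in $E$. We put
\[
s:=\big((\eta+c)\,g,\,0\big),\qquad c:=\frac{\tr A_0-2\mu}{n-2}\geq0 .
\]
Then $w(g_0,0)-s\in\cV_\xi$ for $\xi\in\Xi$, and $\cG_1$ is star-shaped with respect to $s$. If $\dim E\geq3$, the state itself belongs to $\cG_1$, as one sees by subtracting its smallest eigenvalue. We join it to $s$ by a segment. If $\dim E\leq2$, the eigenvalues of $A_0$ on $E^\perp$ form a point of a polytope $\{0\leq a_i\leq\frac13\tr A_0,\ \sum a_i=\tr A_0|_{E^\perp}\}$, whose vertices have at most three nonzero entries. Hence $A_0$ is a convex combination of singular tensors $A_i\in\cC$ which have the same trace as $A_0$ and agree with it on $E$. The segments from $s$ to $(A_i+\eta g,0)$ satisfy (1) and (2). We obtain a nearby pair $(g,0)$ whose state is within $O(\varepsilon)$ of $\cG_1$; no deformation of the $3$-form is needed in this step.

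In the second step let $d$ be the smallest eigenvalue of $R(g)$ and let $\Xi$ consist of the corresponding unit eigenvectors. For small $\varepsilon$ we have $d\geq\eta/2$. The eigenvalues $\mu_1\geq\dots\geq\mu_n=0$ of $R(g)-d\cdot g$ satisfy $3\mu_1-\sum\mu_i\leq O(\varepsilon)$. We cut them off from above at the level
\[
\min\Big\{\mu_1,\ \ \tfrac12\sum_{i\geq2}\mu_i,\ \ \sum_{i\geq3}\mu_i\Big\}.
\]
This yields a continuous section $A$ of $\cC$ which vanishes on $\Xi$ and satisfies $R(g)=A+d\cdot g+O(\varepsilon)$. At a given point write $A$ as a convex combination of tensors $q(B_i)$ as in Lemma \ref{pauli}, and consider the paths
\[
c_i^\pm(t):=\Big(t^2q(B_i)+\Big(d+(1-t^2)\,\frac{\tr A}{n-2}\Big)g,\ \ \pm\,t\,B_i\Big).
\]
They lie in
\[
\cG_2:=\{(q(B)+d'\cdot g,\,B):\ B\in\Lambda^3,\ d'\geq\eta/2\},
\]
and their common initial point is a continuous section. For $\xi\in\Xi$, the tensor $\rho=q(B_i)-\frac{\tr A}{n-2}\,g$ satisfies
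\[
\rho\,\xi=-\frac{\tr A}{n-2}\,\xi=\tfrac12(\tr\rho)\,\xi ,
\]
so (1) holds. The point $(A+d\cdot g,0)$ is a convex combination of the end points, so (2) holds with an error $O(\varepsilon)$. We obtain a nearby pair whose state is within $O(\varepsilon)$ of $\cG_2$. Its defect is almost isotropic if $\varepsilon$ is small.

Finally, choose finitely many coexact $3$-forms spanning every fibre of $\Lambda^3$. By Lemma \ref{codim} and Remark \ref{gp}, adding a small generic linear combination of them makes $T$ regular.
\end{proof}

\noindent
Next we make the defect arbitrarily small. It is essential that the torsion stays in a fixed compact set of regular forms. For a smooth symmetric tensor field $D$, let $\mathcal U(D)$ be the open set of all pairs $(g_x,T_x)$, $x\in M^n$, such that $T_x$ is regular and $D(x)$ is almost isotropic for the scalar product $g_x$.

\begin{lem}\label{small}
Let $(g,T)$ be as in Lemma \ref{iso} and put $D:=\cD(g,T)$. There is a compact set $K\subset\mathcal U(D)$ with the following property. For every sufficiently small $\tau>0$ there is a nearby pair $(g',T')$ with values in $K$ and
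\[
|\cD(g',T')-\tau^2D|\leq\tau^3 .
\]
\end{lem}
\begin{proof}
The Stiefel manifold of $2$-frames in $\R^n$ is $(n-3)$-connected. Hence $M^n$ is the union of two open sets carrying $D$-orthonormal $2$-frames, namely neighbourhoods of the $(n-2)$-skeleton of a triangulation and of the dual $1$-skeleton. On each of them $D=D_{12}+D_{21}$. A partition of unity by squares gives
\[
D=\sum_{k=1}^4a_k^2\,D_k,\qquad\tr D_k=\tfrac32 .
\]
Here $a_k$ is smooth, and $D_k$ and a unit vector field $\xi_k$ are defined near its support. By Lemma \ref{cone}, $D_k$ lies in the relative interior of the cone generated by $q(W)$, where $W=W(S,\xi_k)$ for any regular form $S$. We claim that
\begin{equation}\label{int}
(0,D_k)\ \text{ is an interior point of }\ \mathrm{conv}\{(b,q(b)):\ b\in W,\ |b|=1\}
\end{equation}
in the affine space $W\times\{A\in S^2(\xi_k^\perp):\tr A=\frac32\}$. Indeed, suppose that $\langle b_0,b\rangle+\langle A,q(b)\rangle\geq0$ for all unit $b\in W$ and $\langle A,D_k\rangle=0$. Using both $b$ and $-b$ we obtain $\langle A,q(b)\rangle\geq|\langle b_0,b\rangle|$. Thus $A=0$, and then $b_0=0$.

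Starting from $T_0:=T$, we construct smooth families of regular forms $T_k(x,t_1,\dots,t_k)$, $t_i\in[0,1]$. Embed the bundle $\Lambda^3$ isometrically into $M^n\times\R^m$ and let $\pi_k$ be the orthogonal projection onto $W(T_{k-1},\xi_k)$. It is smooth by Lemma \ref{ell}. For a smooth curve $c_k:[0,1]\to\R^m$ we put
\[
b_k:=\frac{\pi_k\,c_k(t_k)}{|\pi_k\,c_k(t_k)|},\qquad T_k:=T_{k-1}+a_k\,b_k .
\]
We choose $c_k$ sufficiently dense in the unit sphere and then translate it by a small generic vector. The parameter space has dimension at most $n+4$. By Lemma \ref{codim}, the values of $c_k$ for which $b_k$ is undefined or $T_k$ is not regular form a set of codimension at least $n+5$. By Remark \ref{gp}, $b_k$ is therefore defined near the support of $a_k$, and $T_k$ is regular.

By (\ref{int}) and compactness, $(0,D_k)$ is an interior point of the convex hull of the curve $t_k\mapsto(b_k,q(b_k))$. Consequently, it is the mean value of this curve for a positive probability density on $[0,1]$ depending continuously on $(x,t_1,\dots,t_{k-1})$. For example, there is exactly one such density which is the exponential of an affine function of $(b_k,q(b_k))$.

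Let $K\subset\mathcal U(D)$ be a compact neighbourhood of the set of all values of $(g,T_4)$. We now replace each $a_k$ by $\sqrt{1-\tau^2}\,a_k$ and keep the curves $c_k$. For small $\tau$ the open conditions above remain valid, and $(g,T_4)$ stays in the interior of $K$. Put
\[
F_k:=\big(q(T_k)-q(T_{k-1})-a_k^2D_k,\ \ a_kb_k\big).
\]
This section has mean value zero for the density just described. It lies in $\cV_{\xi_k}$, by Lemma \ref{ell} and because $q(b_k)-D_k$ is traceless and annihilates $\xi_k$. We apply Lemma \ref{osc} four times. At the $k$-th step we substitute the functions $t_1(x),\dots,t_{k-1}(x)$ already found and reparametrize $t_k$ so that the density becomes uniform. The resulting state is as close as we wish to
\[
w(g,T)+F_1+\dots+F_4=\big(q(T_4)+\tau^2D,\ T_4\big).\qedhere
\]
\end{proof}

\section{Einstein connections with totally skew-symmetric torsion}\noindent
We have no control of the derivatives of the pairs in Lemma \ref{small}. Therefore we need a perturbation result whose constants depend only on their values. It is obtained by adding one more family of waves. Lemma \ref{ell} then inverts the linearized equation at high frequencies, and modulating the amplitudes of the waves inverts it at low frequencies.

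\begin{lem}\label{exact}
For every compact set $K\subset\mathcal U(D)$ there is a number $\tau_0>0$ with the following property. If $(g,T)$ is an admissible pair with values in $K$ and $|\cD(g,T)-\tau^2D|\leq\tau^3$ for some $0<\tau<\tau_0$, then there is a nearby pair $(g',T')$ such that $T'$ is regular and $\cD(g',T')=0$.
\end{lem}
\begin{proof}
\emph{Step 1: the waves.} For $p=(g_x,T_x)\in K$, let $\ell_p(k)$ be the composition of $\sigma(k)$ with the map $(\rho,B)\mapsto\rho-2q(T_x,B)$. By Lemma \ref{ell} it is surjective for $k\neq0$.

By Lemma \ref{cone}, $D(x)$ is a positive combination of finitely many tensors $q(B)$, $B\in W(T_x,\xi)$, which span $S^2$. We realize the vectors $\xi$ as differentials of functions. Since the spaces $W$ have constant dimension, the decomposition extends smoothly to a neighbourhood of $p$. A partition of unity by squares now yields finitely many smooth functions $\varphi_a$ on $M^n$ and smooth maps $p\mapsto B_a(p)\in W(T_x,d\varphi_a)$ such that $d\varphi_a\neq0$ on the support $K_a$ of $B_a$ and, on $K$,
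\[
\tfrac12\sum_aq(B_a)=D,\qquad\sum_ac_a(f)\,q(B_a)=f\quad\text{for all }f\in S^2 .
\]
Here the $c_a$ are linear forms depending smoothly on $p$. Multiplying the $\varphi_a$ by rapidly increasing constants, we arrange that $d\varphi_a\pm d\varphi_b\neq0$ on $K_a\cap K_b$ for $a\neq b$. Choose smooth maps $u_a(p)$ and $u_{ab}^\pm(p)$, supported in $K_a$ and $K_a\cap K_b$, with
\[
\sigma(d\varphi_a)\,u_a=\big(2q(T_x,B_a),B_a\big),\qquad\ell_p(d\varphi_a\pm d\varphi_b)\,u_{ab}^\pm=\tfrac12\,q(B_a,B_b),
\]
except that $u_{aa}^-:=0$. In particular, $\ell_p(d\varphi_a)u_a=0$.

In what follows, $C$ and the constants in $O(\cdot)$ depend only on these choices, and not on $(g,T)$ or $\tau$. The symbol $o(1)$ refers to the limit $N\to\infty$ with all other data fixed.

\emph{Step 2: rescaling.} Let $E^m$ be the closure of the smooth sections in $C^{m,1/2}$. In its norm we measure derivatives and H\"older quotients with the metric $N^2g$, and the values of tensors with $g$. Consider the map
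\[
\Phi(u):=\cD\big((g,T)_{N^{-2}u}\big)
\]
from a fixed ball of $E^2$ to $E^0$. For $u=(h,\gamma)$ we have
\[
\Phi(u)=\cD(g,T)+N^{-2}\big(R'(g)h-2q(T,\delta d\gamma)\big)-q(N^{-2}\delta d\gamma)+o(1),
\]
where the remainder is small together with its first two derivatives in $u$. In particular, $\|d^2\Phi\|\leq C$ for large $N$. Evaluate the maps of Step 1 at $p=(g(x),T(x))$ and put
\[
u_0:=\tau\sum_au_a\cos(N\varphi_a)+\tau^2\sum_{a,b,\pm}u_{ab}^\pm\cos(N\varphi_a\pm N\varphi_b).
\]
Derivatives falling on the amplitudes contribute only $o(1)$. The terms of order $\tau$ in $\Phi(u_0)$ vanish. The non-oscillating part of $q(\tau\sum B_a\cos N\varphi_a)$ is $\tau^2D$, and its oscillating part is cancelled by the second sum. Hence
\[
\|\Phi(u_0)\|_{E^0}\leq C\tau^3\qquad\text{for large }N .
\]

\emph{Step 3: the model operator.} Fix $x$ and use normal coordinates $y$ of $N^2g$ centred at $x$. On a ball of any fixed radius, the coefficients of $d\Phi(u_0)$ differ by $o(1)$ in $C^1$, uniformly in $x$, from those of an operator on $\R^n$ of the form
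\[
\cL=\ell-\tau Q+O(\tau^2),\qquad Qu:=2q\Big(\sum_aB_a\cos\theta_a,\ \delta d\gamma\Big).
\]
Here $\ell$ is the constant coefficient operator with symbol $\ell_p(k)$, the $B_a$ are constant, and $\theta_a=\langle k_a,y\rangle+N\varphi_a(x)$ with $k_a=d\varphi_a(x)$. Only the indices with $p\in K_a$ occur. We construct an approximate right inverse of $\cL:C^{2,1/2}(\R^n)\to C^{0,1/2}(\R^n)$.

Let $\chi$ be a smooth even function which equals one for $|k|\leq1$ and vanishes for $|k|\geq2$. Let $S_\nu$ be the Fourier multiplier with symbol $\chi(k/\nu)$. We take $\nu$ small compared with all $|k_a|$ and all $|k_a\pm k_b|$, $a\neq b$. The operators $S_\nu$ are uniformly bounded, and $S_\nu S_{2\nu}=S_\nu$. The multiplier $P$ with symbol $(1-\chi(k/\nu))\,\ell_p^*(\ell_p\ell_p^*)^{-1}$ has order $-2$. Hence it maps $C^{0,1/2}$ to $C^{2,1/2}$ with norm at most $C_\nu$ (see \cite[Chapter 13]{Tay}), and
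\[
\ell P=1-S_\nu .
\]
Let $\Pi$ be the multiplier whose symbol $\Pi(k)$, $k\neq0$, is the orthogonal projection onto $\ker\ell_p(k)$. We define
\[
Af:=-\sum_a\Pi\big(c_a(S_{2\nu}f)\,u_a\cos\theta_a\big).
\]
The $a$-th term has its frequencies within $4\nu$ of $\pm k_a$. Thus $A$ is well defined, and $\ell A=0$. Since $\Pi(\pm k_a)u_a=u_a$, the symbol $(\Pi(\pm k_a+k)-1)u_a\,\chi(k/2\nu)$ has a convolution kernel of $L^1$-norm $O(\nu)$, as do the derivatives of this kernel. The derivatives of $S_{2\nu}f$ are also $O(\nu)\|f\|$. Therefore $\|A\|\leq C$ and
\[
-QAf=2\sum_{a,b}c_b(S_{2\nu}f)\,q(B_a,B_b)\cos\theta_a\cos\theta_b+O(\nu)\|f\| .
\]
The non-oscillating part of the sum is $S_{2\nu}f$, and $S_\nu$ annihilates the other terms. Consequently $S_\nu(f+QAf)=O(\nu)\|f\|$. For the operator
\[
\cR_xf:=\tau^{-1}Af+P(f+QAf)
\]
we obtain
\[
\cL\cR_xf=f-S_\nu(f+QAf)+O(C_\nu\tau)\|f\|=f+O(\nu+C_\nu\tau)\|f\| .
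\]

\emph{Step 4: the solution.} Cover $(M^n,N^2g)$ by balls of a large radius $r$ with centres $x_i$ and multiplicity at most $C(n)$. Choose functions $\chi_i$ supported in these balls with $\sum\chi_i^2=1$, whose derivatives of order one to three are $O(1/r)$. Then
\[
d\Phi(u_0)\sum_i\chi_i\,\cR_{x_i}(\chi_if)=f+\Big(O\big(\nu+C_\nu\tau+C_\nu/(\tau r)\big)+o(1)\Big)\|f\| .
\]
We fix $\nu$, then $\tau_0$, then $r$ depending on $\tau$, and finally take $N$ large, so that the error has norm at most $1/2$. All these operators preserve smoothness, hence act on the spaces $E^m$. Thus $d\Phi(u_0)$ has a right inverse $\cR:E^0\to E^2$ with $\|\cR\|\leq C/\tau$.

On the ball of radius $2\|\Phi(u_0)\|\leq C\tau^3$, the map $f\mapsto f-\Phi(u_0+\cR f)$ has derivative of norm at most $C\tau^{-2}\tau^3$. If $\tau_0$ is small, it is a contraction of this ball. We obtain $u_*\in E^2$ with $\Phi(u_*)=0$ and $\|u_*\|\leq C\tau$, and $d\Phi(u_*)$ is surjective.

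\emph{Step 5: smoothness.} Let $\cM$ be the formal adjoint of $d\Phi(0)$, a differential operator with smooth coefficients. The principal symbol of $d\Phi(u_*)\cM$ is close to $\ell_p\ell_p^*$. Hence this operator is elliptic, and it is a Fredholm operator $E^4\to E^0$. Since smooth sections are dense in $E^2$, there is a finite-dimensional space $V$ of smooth sections such that
\[
E^4\oplus V\longrightarrow E^0,\qquad(v,e)\longmapsto d\Phi(u_*)(\cM v+e)
\]
is surjective, with finite-dimensional kernel. By the implicit function theorem, for any smooth $u_1$ close to $u_*$ there is a small pair $(v,e)$ with $\Phi(u_1+\cM v+e)=0$. For fixed $u_1$ and $e$ this is a determined elliptic system of fourth order with smooth data. Its solution $v\in C^{4,1/2}$ is smooth by Schauder theory.

We have found a smooth zero $u=(h,\gamma)$ of $\Phi$ with $\|u\|_{E^2}\leq C\tau$. The corresponding metric $g'=g+N^{-2}h$ differs from $g$ by $O(1/N)$ in $C^1$. The form $T'=T+O(\tau)$ is regular if $\tau_0$ is small.
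\end{proof}

\begin{thm}\label{main}
Let $(M^n,g_0)$ be a closed Riemannian manifold of dimension $n\geq12$. If $\lambda<\lambda_0(g_0)$, every $C^1$-neighbourhood of $g_0$ contains a smooth metric $g$ admitting a metric connection $\nabla$ with smooth, totally skew-symmetric torsion $T$ such that
\[
\Ric^\nabla=\lambda\cdot g,\qquad\delta^gT=0 .
\]
The form $T$ can be chosen regular at every point. If $\lambda>\lambda_0(g_0)$, some $C^1$-neighbourhood of $g_0$ contains no metric admitting a solution, regular or not.
\end{thm}
\begin{proof}
The existence follows by applying Lemmas \ref{iso}, \ref{small} and \ref{exact} in this order. Conversely, let $(g_j,T_j)$ be solutions with $g_j\to g_0$ in $C^1$. By Lemma \ref{pauli}, for every vector field $X$ the functions
\[
R(g_j)(X,X),\qquad\tr_{g_j}\!R(g_j)\cdot g_j(X,X)-3R(g_j)(X,X)
\]
are nonnegative. In local coordinates they have the form $a(x,g_j)\,\partial^2g_j+b(x,g_j,\partial g_j)$, so they converge as distributions to the corresponding functions for $g_0$. Hence $R(g_0)\in\cC$, i.\,e., $\lambda\leq\lambda_0(g_0)$.
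\end{proof}

\noindent
Taking $\lambda$ very negative and rescaling, we see that the Einstein equation has no topological obstruction.

\begin{cor}
Every closed manifold of dimension $n\geq12$ admits a metric $g$ and a metric connection with coclosed, totally skew-symmetric torsion such that $\Ric^\nabla=-g$.
\end{cor}

\noindent
For $\lambda=0$, Theorem \ref{main} and Lemma \ref{pauli} reduce the first two string equations to a Riemannian inequality.

\begin{cor}\label{flat}
A closed manifold of dimension $n\geq12$ admits a solution of $\Ric^\nabla=0$, $\delta^gT=0$ with regular torsion if and only if it admits a Riemannian metric $g$ with
\[
0<\Ric^g<\tfrac13\,\Scal^g\cdot g .
\]
\end{cor}

\section{Manifolds with Ricci-flat connections}\noindent
Since $\Scal^g\geq r_{\max}+(n-1)\,r_{\min}$, the condition of Corollary \ref{flat} follows from the pointwise pinching
\[
r_{\min}>\frac{2}{n-1}\,r_{\max}>0 .
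\]

\begin{exa}
Every closed Einstein manifold of positive scalar curvature and dimension $n\geq12$ carries Ricci-flat connections with totally skew-symmetric torsion, for metrics arbitrarily $C^1$-close to the given one. In these dimensions this includes the spheres, the projective spaces and all K\"ahler--Einstein Fano manifolds. It also includes the Cayley plane $\mathrm F_4/\Spin(9)$. On the spheres and on the Cayley plane the third Betti number vanishes, so there is no solution with closed torsion $T\neq0$.
\end{exa}

\begin{exa}
A compact Riemannian homogeneous space with finite fundamental group can be written as $G/H$ with $G$ compact and semisimple. Let $\mathfrak g=\mathfrak h\oplus\mathfrak n$ be the orthogonal decomposition for the Killing form. The metric induced by the negative of this form satisfies
\[
\Ric^g(X,X)=\tfrac12|X|^2-\tfrac14\sum_i\big|[X,e_i]_{\mathfrak n}\big|^2 ,
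\]
and therefore $\frac14\,g\leq\Ric^g\leq\frac12\,g$. Consequently, every such space of dimension $n\geq12$ carries a Ricci-flat connection with totally skew-symmetric torsion. This applies to the space $\SU(5)/\SU(3)$ considered in \cite{Fr1}. It also applies to the $12$-dimensional space $\SU(4)/\SU(2)$ of Wang and Ziller \cite{WZ}, which has no homogeneous Einstein metric.
\end{exa}

\begin{NB}
The construction gives no control of $dT$ or of the holonomy group, and it does not decide the limiting case $\lambda=\lambda_0(g_0)$. The bound $n\geq12$ comes from Lemmas \ref{cone} and \ref{codim}. We do not know the smallest dimension in which Theorem \ref{main} holds.
\end{NB}

\end{document}
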